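\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[rm,bf,tiny,center]{titlesec}
\titlelabel{\thetitle.\enspace}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ger}[1]{\mathfrak{#1}}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
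\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\begin{large}\textbf{Exact Borel subalgebras of the basic algebras of category $\OO$}\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the blocks of the BGG-category $\OO$ whose basic algebra has an exact Borel subalgebra. They are precisely the 1-quasi-hereditary blocks, and we list them. In particular, K\"onig's assertion that every block has a strong exact Borel subalgebra is false. For a block of any parabolic category $\OO$, such a subalgebra exists if and only if all simple modules have BGG resolutions. We also prove Pu\v{c}inskait\.{e}'s conjecture that every 1-quasi-hereditary algebra has an exact Borel subalgebra and a $\De$-subalgebra.
\end{abstract}

\begin{center}\textbf{Introduction}\end{center}

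Verma modules are induced from a Borel subalgebra, and induction is exact by the Poincar\'e--Birkhoff--Witt theorem. K\"onig \cite{K1} carried this structure over to the quasi-hereditary algebras of \cite{CPS} through the notion of an exact Borel subalgebra. He showed that each block of category $\OO$ is the module category of \emph{some} algebra with an exact Borel subalgebra (see also \cite[Theorem 3.19]{Ku}). K\"onig, K\"ulshammer and Ovsienko \cite{KKO} proved the same for all quasi-hereditary algebras. The algebras produced in this way are in general not basic.

The algebra usually attached to a block is the basic one. It is Koszul, and its quiver and Cartan matrix are given by Kazhdan--Lusztig polynomials. According to \cite{K3} it always has an exact Borel subalgebra; equivalently, the block has a \emph{strong} exact Borel subalgebra. The proof relies on a Morita invariance which was refuted in \cite{KKO}, where the application to category $\OO$ is recorded as unproven.

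Exact Borel subalgebras were also one motivation for the 1-quasi-hereditary algebras of Pu\v{c}inskait\.{e} \cite{Pu}. She conjectured that all algebras in this class have exact Borel subalgebras and $\De$-subalgebras \cite[Remark 4.5]{Pu}. We settle both questions, and the answers turn out to be linked. The conjecture is true and has a short proof:

\begin{thmA}
Every 1-quasi-hereditary algebra $A$ has a triangular decomposition $A\cong A^-\otimes A^+$, in which the exact Borel subalgebra $A^+$ is the incidence algebra of the defining poset and the $\De$-subalgebra $A^-$ is its opposite.
\end{thmA}

For category $\OO$ we first prove a criterion. It holds for all parabolic subalgebras and all central characters, singular and non-integral ones included. By a \emph{BGG resolution} we mean a finite resolution by direct sums of standard modules.

\begin{thmB}
Let $A$ be the basic algebra of a block of a parabolic category $\OO^{\ger p}$ of a complex semisimple Lie algebra. The following statements are equivalent:
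\begin{itemize}
\item[(1)] $A$ has an exact Borel subalgebra.
\item[(2)] Some algebra Morita equivalent to $A$ has a strong exact Borel subalgebra.
\item[(3)] $A$ has a triangular decomposition.
\item[(4)] The radical of every standard module is a sum of homomorphic images of standard modules.
\item[(5)] Every simple module has a BGG resolution.
\item[(6)] The Koszul dual $A^!$ has an exact Borel subalgebra.
\end{itemize}
\end{thmB}

Condition (4) says that the maximal submodule of each generalised Verma module is generated by highest weight vectors. This has been known to fail for $\ger{sl}_4$ since \cite{BGG}. For ordinary category $\OO$ we obtain a complete classification.

\begin{thmC}
Let $A$ be the basic algebra of a block of $\OO$, let $W$ be the integral Weyl group, and let $W_J$ be the stabiliser of the dominant weight of the block. The following statements are equivalent:
\begin{itemize}
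\item[(1)] $A$ has an exact Borel subalgebra.
\item[(2)] $A$ is 1-quasi-hereditary.
\item[(3)] For each irreducible factor $W'$ of $W$, either $W'\subseteq W_J$, or $W'$ has rank at most $2$, or the pair $(W',W'\cap W_J)$ has type $(A_n,A_{n-1})$ or $(B_n,B_{n-1})$.
\end{itemize}
\end{thmC}

Here types are Coxeter types, so $B_n$ includes $C_n$. Thus the principal block of a simple Lie algebra has a strong exact Borel subalgebra only in rank one and two. We also classify the regular parabolic blocks with this property, and the factor algebras of blocks of $\OO$ given by saturated subsets. For blocks that are both parabolic and singular we give the criterion of Theorem B, but no list.

Theorem B is proved for an abstract class of standard Koszul algebras in the sense of \'Agoston, Dlab and Luk\'acs \cite{ADL}. An exact Borel subalgebra forces certain extensions between standard modules to exist. We show that the Casimir element, acting on a first order deformation, turns these extensions bijectively into homomorphisms between standard modules.

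Separating standard modules by a central element of a deformation is a classical idea going back to Jantzen; for Koszul algebras it is developed in \cite{BLPPW}. The mechanism of Theorem~\ref{casimir} resembles the curvature identity behind the $y$-ification of Gorsky and Hogancamp \cite{GH}. For regular blocks of $\OO$ that theorem can also be deduced from Koszul self-duality, compare \cite{M1}. BGG resolutions over algebras which are assumed to have a triangular decomposition are studied in \cite{K2}.

The paper is arranged as follows. Section 1 fixes notation and contains two general lemmas. Section 2 proves Theorem A. In Section 3 we translate the statements of Theorem B into two conditions on the quadratic relations of a standard Koszul algebra. Section 4 shows that these two conditions are equivalent in the presence of a suitable deformation. In Section 5 we construct the deformation for parabolic category $\OO$, which gives Theorem B. Section 6 contains the proof of Theorem C and its supplements.

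\section{Preliminaries}

{\small Algebras are finite dimensional over an algebraically closed field $K$, and modules are left modules unless stated otherwise. For the facts on quasi-hereditary algebras recalled here see \cite{CPS,DR}.}
\medskip

Let $A$ be a basic quasi-hereditary algebra with poset of vertices $(\La,\le)$ and primitive idempotents $e_i$. Put $A_0=\bigoplus_i Ke_i$. Unadorned tensor products are taken over $A_0$. The space $e_kAe_j$ is spanned by the paths from $j$ to $k$. We write $S(i)$, $P(i)$, $I(i)$, $\De(i)$, $\nabla(i)$ for the simple, projective, injective, standard and costandard modules, and $\De'(i)$ for the standard right modules. We use the following facts.
\begin{itemize}
\item[(F1)] The kernel of $Ae_i\to\De(i)$ is $\sum_{l>i}Ae_lAe_i$.
\item[(F2)] Refine $\le$ to a total order. Then the ideals $\sum_{l\ge i}Ae_lA$ filter $A$, and multiplication identifies the layer at $i$ with $\De(i)\otimes_K\De'(i)$.
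\item[(F3)] $\Tor_p^A(\De'(j),\De(i))$ is $K$ if $p=0$ and $i=j$, and is zero otherwise.
\end{itemize}
A subset $\Gamma\subseteq\La$ is \emph{saturated} if $j<i\in\Gamma$ implies $j\in\Gamma$. The factor algebra $A(\Gamma)=A/\sum_{l\notin\Gamma}Ae_lA$ is then quasi-hereditary, with standard modules $\De(i)$ for $i\in\Gamma$. Its module category is closed under extensions of $A$-modules, and $\Tor_p^A(A(\Gamma),\De(i))=0$ for $p>0$.

\begin{definition}
A subalgebra $B$ of a quasi-hereditary algebra $A'$ with poset $\La$ is an \emph{exact Borel subalgebra} if
\begin{itemize}
\item $B$ is quasi-hereditary with poset $\La$ and with simple standard modules $S_B(i)$,
\item the functor $A'\otimes_B-$ is exact and $A'\otimes_BS_B(i)\cong\De(i)$ for all $i$.
\end{itemize}
It is \emph{strong} if it contains a maximal semisimple subalgebra of $A'$. A subalgebra is a \emph{$\De$-subalgebra} if its opposite is an exact Borel subalgebra of $A'^{\,op}$.
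\end{definition}

If $B$ is strong, then simple $A'$-modules remain simple over $B$. An exact Borel subalgebra of a basic algebra contains $|\La|$ non-zero orthogonal idempotents, so it is strong.

We call a pair of subalgebras $(A^-,A^+)$ of $A$ \emph{directed} if
\[
A^-=A_0\oplus\bigoplus_{k<j}e_kA^-e_j\qquad\text{and}\qquad A^+=A_0\oplus\bigoplus_{k>j}e_kA^+e_j .
\]
A directed pair is a \emph{triangular decomposition} if multiplication $A^-\otimes A^+\to A$ is bijective. The next lemma is essentially contained in \cite{K2}.

\begin{lemma}\label{tri}
Let $(A^-,A^+)$ be a directed pair.
\begin{itemize}
\item[(1)] If the natural maps $A^-e_i\to\De(i)$ and $e_iA^+\to\De'(i)$ are bijective for all $i$, then the pair is a triangular decomposition.
\item[(2)] If the pair is a triangular decomposition, then $A^+$ is an exact Borel subalgebra and $A^-$ is a $\De$-subalgebra.
\end{itemize}
\end{lemma}

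\begin{proof}
(1) By (F2), $A^-e_i\otimes_Ke_iA^+$ maps bijectively onto the layer at $i$.

(2) As a right $A^+$-module, $A\cong A^-\otimes A^+$ is projective. For $l>i$ we have $e_lAe_i=\sum_{k\ge l}e_lA^-e_kA^+e_i\subseteq A\,(\rad A^+)e_i$. By (F1), the kernel of $Ae_i\to\De(i)$ therefore equals $A\,(\rad A^+)e_i$. This says that $\De(i)$ is induced from the simple $A^+$-module at $i$. The assertion on $A^-$ is dual.
\end{proof}

\begin{lemma}\label{onto}
Let $B$ be an exact Borel subalgebra of a quasi-hereditary algebra $A'$, and suppose that $S(m)$ remains simple over $B$. Then the natural map
\[
\Ext^p_{A'}(\De(j),\De(m))\longrightarrow\Ext^p_{A'}(\De(j),S(m))
\]
is surjective for all $j$ and $p$.
\end{lemma}

\begin{proof}
The composite $S_B(m)\to A'\otimes_BS_B(m)=\De(m)\to S(m)$ is a non-zero map of simple $B$-modules. Hence $\De(m)\to S(m)$ splits over $B$. Since induction is exact, $\Ext^p_{A'}(\De(j),-)\cong\Ext^p_B(S_B(j),-)$.
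\end{proof}

\section{Triangular decompositions of 1-quasi-hereditary algebras}

{\small In this section we prove Theorem A. The exact Borel subalgebra is spanned by the inclusions between the indecomposable projective modules.}
\medskip

Following \cite[Definition 1.2]{Pu}, the algebra $A$ is \emph{1-quasi-hereditary} if
\begin{itemize}
\item[(Q1)] $\La$ has a least element $1$ and a greatest element $n$,
\item[(Q2)] $[\De(i):S(j)]=(P(j):\De(i))=1$ whenever $j\le i$,
\item[(Q3)] the socle of each $P(j)$ and the top of each $I(j)$ are isomorphic to $S(1)$,
\item[(Q4)] each $\De(i)$ is a submodule of $\De(n)$, and each $\nabla(i)$ is a quotient of $\nabla(n)$.
\end{itemize}
In this case $A^{op}$ is also 1-quasi-hereditary, and $P(1)$ has a unique submodule $M(j)$ isomorphic to $P(j)$. Moreover $e_jP(1)\subseteq M(j)$, and $M(i)\subseteq M(j)$ if and only if $j\le i$. See \cite[Lemmas 1.3 and 2.2]{Pu}.

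\begin{proof}[Proof of Theorem A]
Choose a generator $x_j\in e_jAe_1$ of $M(j)$. Right multiplication by $x_j$ is injective on $Ae_j$. For $j\le i$ there is thus a unique $b_{ij}\in e_iAe_j$ with $x_i=b_{ij}x_j$. Uniqueness gives $b_{jj}=e_j$ and $b_{ki}b_{ij}=b_{kj}$. So the $b_{ij}$ span a subalgebra $A^+$ isomorphic to the incidence algebra of $\La$.

Suppose that $b_{ij}$ maps to zero in $\De'(i)$, that is, $b_{ij}\in\sum_{l>i}e_iAe_lA$. Then $x_i\in\sum_{l>i}Ae_lP(1)\subseteq\sum_{l>i}M(l)$. This is impossible, because these $M(l)$ are proper submodules of the local module $M(i)=Ax_i$.

By (Q2) for $A^{op}$, the space $\De'(i)e_j$ has dimension one if $j\le i$, and it is zero otherwise. Hence $e_iA^+\to\De'(i)$ is bijective. The same construction for $A^{op}$ gives a subalgebra $A^-\cong(A^+)^{op}$ for which $A^-e_i\to\De(i)$ is bijective. Now apply Lemma~\ref{tri}.
\end{proof}

\section{The relations of a standard Koszul algebra}

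{\small We express each statement of Theorem B as a condition on paths of length two. Only two different conditions occur.}
\medskip

In this section and the next, $A=\bigoplus_{d\ge0}A_d$ is \emph{standard Koszul}: it is graded, and all $\De(i)$ and $\De'(i)$ have graded projective resolutions whose $p$-th term is generated in degree $p$. We also assume that $A$ has a \emph{duality}, that is, a graded anti-automorphism fixing the $e_i$.

By \cite{ADL}, $A$ is Koszul, and its Koszul dual $A^!$ is standard Koszul for the opposite order. In particular
\[
A=T/(R),\qquad\text{where } V=A_1,\quad T=\bigoplus_{d\ge0}V^{\otimes d},\quad R\subseteq V\otimes V .
\]
By (F1), every arrow joins two distinct comparable vertices. Write $V=V^+\oplus V^-$, where $V^+$ is spanned by the arrows $j\to k$ with $j<k$, and $V^-$ by the others. The duality interchanges $V^+$ and $V^-$. Put
\[
R^+=R\cap(V\otimes V^+),\qquad R^-=R\cap(V^-\otimes V).
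\]
The resolutions of $\De=\bigoplus_i\De(i)$ and $\De'=\bigoplus_i\De'(i)$ begin with
\begin{align}
&A\otimes R^+\to A\otimes V^+\to A\to\De\to0,\label{left}\\
&R^-\otimes A\to V^-\otimes A\to A\to\De'\to0.\label{right}
\end{align}
Tensoring the second resolution with $\De$ and using (F3), we obtain an exact sequence
\begin{equation}\label{pres}
R^-\otimes\De\to V^-\otimes\De\to\De\to A_0\to0 .
\end{equation}
In particular, $\De(i)$ is spanned by decreasing paths, and $\De(i)_1=V^-e_i$.

For $j<m$ we define
\begin{align*}
U(j,m)&=\{\varphi\in(e_mV^+e_j)^*\mid(1\otimes\varphi)(R^+)\subseteq V^+\},\\
H(j,m)&=\{\alpha\in e_jV^-e_m\mid V^+\alpha\subseteq VV^+\text{ in }A\}.
\end{align*}
Here $\varphi$ is extended by zero to $V^+$, and $(1\otimes\varphi)(\beta'\otimes\beta)=\varphi(\beta)\beta'$.

\begin{lemma}\label{UH}
We have $\Ext^1(\De(j),S(m))=(e_mV^+e_j)^*$, and $U(j,m)$ is the image of $\Ext^1(\De(j),\De(m))$ in this space. The space $H(j,m)$ is the space of homomorphisms $\De(j)\to\De(m)$ of degree one.
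\end{lemma}

\begin{proof}
By \eqref{left}, a $1$-cocycle for $\De(j)$ with values in a module $M$ is an $A_0$-linear map $\psi:V^+e_j\to M$ such that $\sum\beta'\psi(\beta)=0$ for all $\sum\beta'\otimes\beta\in R^+e_j$. For $M=S(m)$ every $\psi$ is a cocycle and there are no coboundaries. For $M=\De(m)$ the degree zero component of a cocycle is again a cocycle, and the cocycles with values in $\De(m)_0$ form $U(j,m)$. Finally, by \eqref{left}, homomorphisms $\De(j)\to\De(m)$ correspond to the elements of $e_j\De(m)$ killed by $V^+$.
\end{proof}

We consider the following two conditions.
\begin{itemize}
\item[(I)] $R^+\subseteq V^+\otimes V^+$. Equivalently, $U(j,m)=(e_mV^+e_j)^*$ for all $j<m$.
\item[(II)] $V^+V^-\subseteq VV^+$ in $A$. Equivalently, $H(j,m)=e_jV^-e_m$ for all $j<m$.
\end{itemize}

\begin{proposition}\label{propI}
Each of the statements (1), (2), (3) of Theorem B is equivalent to (I). If (I) holds, then the subalgebras $A^\pm$ generated by $A_0$ and $V^\pm$ form a triangular decomposition, and $A^-\to\De$ is bijective.
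\end{proposition}

\begin{proof}
We have seen that (3)$\Rightarrow$(1)$\Rightarrow$(2). Lemmas~\ref{onto} and~\ref{UH} give (2)$\Rightarrow$(I).

Assume (I). By duality $R^-\subseteq V^-\otimes V^-$. Let $C$ be the tensor algebra of $V^-$ modulo the ideal generated by $R^-$. For $d\ge1$, the space $C_d$ is the cokernel of $R^-\otimes C_{d-2}\to V^-\otimes C_{d-1}$. By \eqref{pres}, $\De_d$ has the same description in terms of $\De_{d-2}$ and $\De_{d-1}$. Induction on $d$ shows that the composite $C\twoheadrightarrow A^-\to\De$ is bijective. Hence so is $A^-\to\De$, and by duality so is $A^+\to\De'$. Lemma~\ref{tri} gives (3).
\end{proof}

\begin{proposition}\label{propII}
Each of the statements (4), (5), (6) of Theorem B is equivalent to (II). If (II) holds, then $AV^+$ is a two-sided ideal.
\end{proposition}

\begin{proof}
(II)$\Rightarrow$(5) We have $AV^+\cdot V\subseteq AV^+$, so $AV^+$ is an ideal. The algebra $A/AV^+$ has the $\De(i)$ as its indecomposable projectives. Its quiver has no oriented cycles, so its global dimension is finite. Projective resolutions over it are BGG resolutions.

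(5)$\Rightarrow$(4) Let $M_1\to M_0\to S(m)\to0$ be the start of a BGG resolution. We can write $M_0=\De(m)\oplus M'$ with $M'$ mapping to zero. Then $M_1$ maps onto $\rad\De(m)\oplus M'$, and hence onto $\rad\De(m)$.

(4)$\Rightarrow$(II) Decompose the homomorphisms $\De(j)\to\rad\De(m)$ into homogeneous components. This shows that $\De(m)_1$ is spanned by the spaces $H(j,m)$.

(II)$\Leftrightarrow$(6) Realise $A^!$ as the tensor algebra of $V^*$ modulo $R^\perp$, where a dual arrow has the same source and target as the original one. In view of the duality, this is isomorphic to the Yoneda algebra of $A$. The order is reversed, so the increasing arrows of $A^!$ span $(V^-)^*$. By Proposition~\ref{propI} for $A^!$, statement (6) means
\[
R^\perp\cap\big(V^*\otimes(V^-)^*\big)\subseteq(V^-)^*\otimes(V^-)^* .
\]
Passing to annihilators, this becomes $V^+\otimes V^-\subseteq R+V\otimes V^+$, which is (II).
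\end{proof}

\begin{remark}
In general (I) does not imply (II). Take the vertices $1<2<3<4$ and the double of the cycle $1-2-3-4-1$. Impose the relations
\[
(4\to1\to2)=(4\to3\to2),\qquad(2\to1\to4)=(2\to3\to4),
\]
and let all other paths of length two that first decrease and then increase be zero. These rewriting rules have no overlaps, so the paths with no decrease followed by an increase form a basis. The algebra therefore has a triangular decomposition with hereditary $A^\pm$, and it is standard Koszul with a duality. However, the path $4\to1\to2$ is non-zero in $\De(4)$.
\end{remark}

\section{Casimir deformations}

{\small We now compare (I) and (II). The main result of this section identifies $U(j,m)$ with $H(j,m)$, using a central element in a deformation of $A$. The deformation need not be graded.}
\medskip

Let $D=K[t]/(t^2)$.

\begin{definition}
A \emph{Casimir deformation} of $A$ consists of
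\begin{itemize}
\item a $D$-algebra $\wt A$, free over $D$, with $\wt A/t\wt A=A$,
\item $\wt A$-modules $\wt\De(i)$, free over $D$, with $\wt\De(i)/t\wt\De(i)\cong\De(i)$,
\item a central element $c\in\wt A$ that acts on $\wt\De(i)$ by $a_it$, where $a_i\in K$ and $a_j\ne a_m$ whenever $j<m$.
\end{itemize}
\end{definition}

\begin{theorem}\label{casimir}
Let $A$ be standard Koszul with a Casimir deformation. Then $U(j,m)\cong H(j,m)$ for all $j<m$.
\end{theorem}

We first construct the two maps. Lift the $e_i$ to orthogonal idempotents of $\wt A$, and lift $V$ to an $A_0$-subbimodule of $\wt A$. This gives an algebra homomorphism $\pi:T\to\wt A$. Multiplication by $t$ identifies $A$ with $t\wt A$, and $\De(i)$ with $t\wt\De(i)$.

Let $\mathcal I=(R)\subseteq T$. For $x\in\mathcal I$ write $\pi(x)=t\gamma(x)$ with $\gamma(x)\in A$. Then $\gamma$ is a homomorphism of $T$-bimodules. Since $\mathcal I$ is generated in degree two,
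\begin{equation}\label{deg}
\gamma(\mathcal I_d)\subseteq A_{\ge d-2}.
\end{equation}

Choose $v_i\in e_i\wt\De(i)$ lifting the generator of $\De(i)$. Then $e_i\wt\De(i)=Dv_i$ and $\pi(V^+)v_i=0$. Define a bimodule map $f:V\otimes V\to A_0$ by
\[
\pi(x)v_i=tf(x)v_i\qquad\text{for }x\in e_i(V\otimes V)e_i,
\]
and let $f$ vanish on paths that are not closed. We identify $Ke_i$ with $K$ where convenient. Denoting homogeneous components by subscripts, we have
\begin{equation}\label{f}
f(V\otimes V^+)=0\qquad\text{and}\qquad\gamma(r)_0=f(r)\quad\text{for }r\in R .
\end{equation}

Suppose that $y\in\wt Ae_i$ kills $v_i$. Modulo $t$ it lies in $AV^+$, so $y=\pi(y_1)+ty_2$ with $y_1\in TV^+e_i$ and $y_2\in Ae_i$. Then $y_2$ kills the generator of $\De(i)$, so $y_2\in AV^+$. Applying this to $ce_i-a_ite_i$ for each $i$, we obtain
\begin{equation}\label{c}
c=t\sum_ia_ie_i+\pi(\zeta)+t\zeta',\qquad\zeta\in\bigoplus_ie_iTV^+e_i,\quad\zeta'\in\bigoplus_ie_iAV^+e_i .
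\end{equation}
As the quiver has no loops, $\zeta$ and $\zeta'$ have no components of degree less than two, and $\zeta_2\in V^-\otimes V^+$. For $j<m$ define
\begin{align*}
\Phi&:(e_mV^+e_j)^*\to e_jV^-e_m,&\Phi(\varphi)&=(1\otimes\varphi)(\zeta_2),\\
\Psi&:e_jV^-e_m\to(e_mV^+e_j)^*,&\Psi(\alpha)(\beta)&=f(\beta\otimes\alpha).
\end{align*}

\begin{lemma}\label{key}
\begin{itemize}
\item[(a)] If $\varphi\in U(j,m)$, then $\Phi(\varphi)\in H(j,m)$ and $\Psi\Phi(\varphi)=(a_m-a_j)\varphi$.
\item[(b)] If $\alpha\in H(j,m)$, then $\Psi(\alpha)\in U(j,m)$ and $\Phi\Psi(\alpha)=(a_m-a_j)\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\beta\in e_kV^+e_j$. Since $c$ commutes with $\pi(\beta)$, equation \eqref{c} gives
\[
\pi(\beta\zeta-\zeta\beta)=t\big((a_k-a_j)\beta+\zeta'\beta-\beta\zeta'\big).
\]
Thus $\beta\zeta-\zeta\beta$ lies in the homogeneous ideal $\mathcal I$. Its component of degree three is
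\[
x=\beta\otimes\zeta_2-\zeta_2\otimes\beta\in\mathcal I_3\cap(V\otimes V\otimes V^+).
\]
Comparing terms of degree one and using \eqref{deg}, we find $\gamma(x)_1=(a_k-a_j)\beta$.

The image of $x$ in $A_2\otimes V^+$ lies in the kernel of $A\otimes V^+\to A$. By the exactness of \eqref{left}, we can write
\[
x=p+q\qquad\text{with }p\in R\otimes V^+,\quad q\in V\otimes R^+ .
\]
By \eqref{f} we have $\gamma(q)_1=0$, $\gamma(p)_1=(f\otimes1)(p)$ and $f(\zeta_2)=0$. Substituting $p=x-q$ yields
\begin{equation}\label{star}
(a_k-a_j)\beta=(f\otimes1)(\beta\otimes\zeta_2)-(f\otimes1)(q).
\end{equation}

Now apply $\varphi$ to the last tensor factor. As $\varphi\in U(j,m)$, the element $q'=(1\otimes1\otimes\varphi)(q)$ lies in $V\otimes V^+$. From $x=p+q$ we obtain
\[
\beta\otimes\Phi(\varphi)\in\varphi(\beta)\,\zeta_2e_m+R+q'\subseteq R+V\otimes V^+ .
\]
This holds for all $k$ and $\beta$, so $\Phi(\varphi)\in H(j,m)$. For $k=m$, equation \eqref{star} gives
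\[
(a_m-a_j)\varphi(\beta)=f(\beta\otimes\Phi(\varphi))-f(q')=\Psi\Phi(\varphi)(\beta).
\]

(b) Put $w=\pi(\alpha)v_m\in e_j\wt\De(m)$. Its image in $\De(m)$ is $\alpha$, which is killed by $V^+$. So for $\beta\in V^+e_j$ we can write
\[
\pi(\beta)w=t\psi(\beta)\qquad\text{with }\psi(\beta)\in\De(m).
\]
The degree zero component of $\psi$ is $\Psi(\alpha)$, by the definition of $f$.

Let $r=\sum\beta'\otimes\beta\in R^+e_j$. Evaluating $\pi(r)w$ in two ways gives
\[
\sum\beta'\psi(\beta)=\gamma(r)\alpha\qquad\text{in }\De(m).
\]
By \eqref{f}, $\gamma(r)_0=0$, so the right hand side has no component of degree one. Hence $(1\otimes\Psi(\alpha))(r)$ vanishes in $\De(m)_1=Ve_m/V^+e_m$. This proves $\Psi(\alpha)\in U(j,m)$.

Finally, write $\zeta e_j=\sum u\otimes\beta$ with $u\in T_{\ge1}$ and $\beta\in V^+e_j$. We have $cw=a_mtw$, and $\zeta'\in AV^+$ kills $\alpha\in\De(m)$. Therefore \eqref{c} gives
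\[
(a_m-a_j)\alpha=\sum u\,\psi(\beta)\qquad\text{in }\De(m).
\]
The degree one component of the right hand side is $(1\otimes\Psi(\alpha))(\zeta_2)=\Phi\Psi(\alpha)$.
\end{proof}

\begin{proof}[Proof of the theorem]
Since $a_m\ne a_j$, Lemma~\ref{key} shows that $\Phi$ and $(a_m-a_j)^{-1}\Psi$ restrict to mutually inverse maps between $U(j,m)$ and $H(j,m)$.
\end{proof}

\begin{corollary}\label{criterion}
Let $A$ be standard Koszul with a duality and a Casimir deformation, and let $\Gamma\subseteq\La$ be saturated. For the algebra $A(\Gamma)$, the conditions (I), (II) and the statements (1)--(6) of Theorem B are all equivalent.
\end{corollary}

\begin{proof}
The functor $A(\Gamma)\otimes_A-$ sends the linear resolution of $\De(i)$, $i\in\Gamma$, to a linear resolution, and the duality descends to $A(\Gamma)$. So $A(\Gamma)$ is standard Koszul with a duality. By Lemma~\ref{UH}, the spaces $U(j,m)$ and $H(j,m)$ for $j<m$ in $\Gamma$ are the same for $A$ and for $A(\Gamma)$. The duality gives $\dim e_mV^+e_j=\dim e_jV^-e_m$. Hence (I) and (II) are equivalent by Theorem~\ref{casimir}. Now apply Propositions~\ref{propI} and~\ref{propII}.
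\end{proof}

\section{Parabolic category $\OO$}

{\small From now on $K=\CC$. We verify the hypotheses of Corollary~\ref{criterion} for the blocks of parabolic category $\OO$. General facts on these categories can be found in \cite{Hu}.}
\medskip

Let $\ger g$ be semisimple, with Cartan subalgebra $\ger h$, and let $\ger p=\ger l\oplus\ger u$ be a standard parabolic subalgebra. Consider a block of $\OO^{\ger p}$. Let $\La$ be the set of highest weights of its simple modules $L(\lambda)$, ordered by strong linkage. Its basic algebra $A$ is quasi-hereditary, and the standard modules are the generalised Verma modules.

For integral blocks, $A$ is standard Koszul; see \cite{BGS,Ba,ADL} and \cite{M2}. Soergel's theorem \cite{So1} identifies any block of $\OO$ with an integral block for the integral Weyl group, compatibly with the labelling of the simple modules. This identification matches the parabolic subcategories, so $A$ is standard Koszul in general. The simple preserving duality of $\OO^{\ger p}$ gives an anti-automorphism of $A$ fixing the $e_\lambda$. It becomes graded on passing to the associated graded algebra of the radical filtration, which is again $A$.

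Theorem B therefore follows from Corollary~\ref{criterion} and the next proposition. The construction is the usual deformation of $\OO$, see \cite{So1}, taken to first order.

\begin{proposition}
The algebra $A$ has a Casimir deformation.
\end{proposition}

\begin{proof}
Choose $\xi\in\ger h^*$ such that $(\xi,\alpha)=0$ for the simple roots $\alpha$ of $\ger l$, and $(\xi,\alpha)=1$ for the other simple roots. Then $\xi$ extends to a character of $\ger p$. Let $D_\xi$ be $D$ with $\ger p$ acting by $t\xi$. Fix $\lambda_0\in\La$. For $\nu$ in the coset of $\lambda_0$ modulo the root lattice, put $d(\nu)=(\nu-\lambda_0,\xi)\in\mathbb Z$. Let $N$ be the maximum of $d$ on $\La$.

Consider the $U(\ger g)\otimes_\CC D$-modules $M=\bigoplus_{d(\nu)\le N}M_\nu$ that are locally finite over $\ger l$ and on which $\ger h$ acts by $\nu+t\xi$ on $M_\nu$. For $\lambda\in\La$, let $E(\lambda)$ be the simple $\ger l$-module of highest weight $\lambda$. Let $F(\lambda)$ be the quotient of $U(\ger p)\otimes_{U(\ger l)}E(\lambda)$ by the weight spaces with $d>N$. Put
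\[
\wt Q(\lambda)=U(\ger g)\otimes_{U(\ger p)}\big(F(\lambda)\otimes_\CC D_\xi\big),\qquad
\wt M(\lambda)=U(\ger g)\otimes_{U(\ger p)}\big(E(\lambda)\otimes_\CC D_\xi\big).
\]
For any $M$ as above, $\Hom(\wt Q(\lambda),M)$ is the space of $\ger l$-highest weight vectors in $M_\lambda$. This is an exact functor of $M$.

Since $\xi$ vanishes on $[\ger l,\ger l]$, the modules $\wt Q(\mu)$ and $\wt M(\mu)$, regarded as $[\ger l,\ger l]$-modules graded by weight, arise from their reductions modulo $t$ by extension of scalars. So the spaces $\Hom(\wt Q(\lambda),\wt Q(\mu))$ and $\Hom(\wt Q(\lambda),\wt M(\mu))$ are free of finite rank over $D$, and their formation commutes with reduction modulo $t$.

The reduction $Q(\lambda)$ of $\wt Q(\lambda)$ represents an exact functor on the block and maps onto $L(\lambda)$. Hence it has the projective cover of $L(\lambda)$ as a direct summand. By lifting an idempotent, we find a summand $\wt P$ of $\bigoplus_\lambda\wt Q(\lambda)$ whose reduction is the minimal projective generator of the block. Then
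\[
\wt A=\End(\wt P)^{op}\qquad\text{and}\qquad\wt\De(\lambda)=\Hom(\wt P,\wt M(\lambda))
\]
are free over $D$, with reductions $A$ and $\De(\lambda)$.

The Casimir element $\Omega\in U(\ger g)$ defines a central element of $\wt A$. It acts on $\wt\De(\lambda)$ by
\[
(\lambda+\rho+t\xi,\lambda+\rho+t\xi)-(\rho,\rho)=\omega+2t(\lambda+\rho,\xi),
\]
where $\omega$ does not depend on $\lambda\in\La$. Take $c=\Omega-\omega$ and $a_\lambda=2(\lambda+\rho,\xi)$.

Suppose that $\mu<\lambda$ and $a_\mu=a_\lambda$. Then $\lambda-\mu$ is a non-zero sum of positive roots of $\ger l$. Both weights are dominant integral for $\ger l$, so
\[
(\lambda+\rho,\lambda+\rho)-(\mu+\rho,\mu+\rho)=(\lambda-\mu,\lambda+\mu+2\rho)>0 .
\]
This contradicts the fact that $\omega$ is the same for $\lambda$ and $\mu$.
\end{proof}

\section{The blocks of $\OO$ and their factor algebras}

{\small For Verma modules the spaces $H(j,m)$ are known. This turns Theorem B into a condition on multiplicities, from which we derive Theorem C. We end with a restriction that applies to exact Borel subalgebras of non-basic algebras.}
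\medskip

Let $A$ be the basic algebra of a block of $\OO$, with $W$ and $W_J$ as in Theorem C. The poset $\La$ is the set $W^J$ of shortest coset representatives with the reversed Bruhat order. It is graded, and it has a least element $1$ and a greatest element $n$. We use the theorems of Verma and of Bernstein, Gelfand and Gelfand \cite[Chapters 4 and 5]{Hu}:
\begin{itemize}
\item $\dim\Hom(\De(j),\De(m))\le1$, and non-zero homomorphisms are injective;
\item $\Hom(\De(j),\De(m))\ne0\iff[\De(m):S(j)]\ne0\iff j\le m$.
\end{itemize}

\begin{theorem}\label{factor}
For a saturated subset $\Gamma\subseteq\La$ the following statements are equivalent:
\begin{itemize}
\item[(a)] $A(\Gamma)$ has an exact Borel subalgebra.
\item[(b)] The quiver of $A(\Gamma)$ is the double of the Hasse quiver of $\Gamma$.
\item[(c)] $[\De(m):S(j)]=1$ for all $j\le m$ in $\Gamma$.
\item[(d)] $[\De(m):S(j)]=1$ for all intervals $[j,m]\subseteq\Gamma$ of length three.
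\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Leftrightarrow$(b) Suppose that $m$ covers $j$. Since $\De(m)$ is spanned by decreasing paths, $e_j\De(m)=e_jV^-e_m$. No vertex lies between $j$ and $m$, so this space is killed by $V^+$. It therefore equals $H(j,m)$ and has dimension one.

Suppose that $j<k<m$ for some $k$. Then the embedding $\De(j)\to\De(m)$ factors through $\De(k)$, so it has degree at least two, and $H(j,m)=0$. Thus (II) is equivalent to (b), and Corollary~\ref{criterion} applies.

(a)$\Rightarrow$(c) We regard all Verma modules as submodules of $\De(n)$. By statement (4) of Theorem B, $\rad\De(j)=\sum_{k<j}\De(k)$ for $j\in\Gamma$. List the elements $j_1,\dots,j_r$ of $\{j\mid j\le m\}$ in an order compatible with $\le$. The submodules $\De(j_1)+\dots+\De(j_s)$ filter $\De(m)$, and the $s$-th layer is a quotient of $S(j_s)$.

(c)$\Rightarrow$(d) is clear.

(d)$\Rightarrow$(b) Assume that (b) fails. Choose an arrow $j\to m$ in $\Gamma$ with $j<m$, such that $m$ does not cover $j$ and $[j,m]$ has minimal length. By Theorem~\ref{casimir}, $U(j,m)\cong H(j,m)=0$. So there is a relation $r\in e_iR^+e_j$ that involves a path $j\to m\to i$ with $i<m$.

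By (F2), multiplication $V^-\otimes V^+\to A$ is injective. Hence $r$ also involves an increasing path $j\to k\to i$. Now $j<k<i<m$, and consecutive vertices are joined by arrows. By minimality these are covering relations, so $[j,m]$ has length three. The space $e_j\De(m)$ contains an arrow in degree one, and the generator of $\De(j)$ in degree at least two. This contradicts (d).
\end{proof}

In a regular block, the Kazhdan--Lusztig polynomial of an interval of length three is $1$ if and only if the interval has at most three atoms (see \cite[Chapter 5]{BB}). In this case (d) is a condition on the poset $\Gamma$ alone.

\begin{proposition}\label{oneqh}
Let $\Gamma=\La$, or let the block be regular and $\Gamma=\{j\mid j\le i\}$ for some $i$. Then $A(\Gamma)$ has an exact Borel subalgebra if and only if it is 1-quasi-hereditary.
\end{proposition}

\begin{proof}
One direction is Theorem A. Conversely, assume that $A(\Gamma)$ has an exact Borel subalgebra. In this proof $P(j)$, $I(j)$ and $A^\pm$ refer to $A(\Gamma)$. Axioms (Q1) and (Q4) hold by the facts recalled above and the duality. Axiom (Q2) follows from Theorem~\ref{factor}(c) and BGG reciprocity. For (Q3) it suffices, by duality, to show that $P(j)$ embeds into $P(1)$ and that $P(1)\cong I(1)$.

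By Propositions~\ref{propI} and~\ref{propII}, $A^-$ is isomorphic to a quotient algebra of $A(\Gamma)$ whose indecomposable projectives are the Verma modules. Non-zero maps between these are injective. So the product of non-zero elements of $e_lA^-e_k$ and $e_kA^-e_j$ is non-zero, and by duality the same holds in $A^+$. Right multiplication by a non-zero element of $e_jA^+e_1$ therefore embeds $A^+e_j$ into $A^+e_1$. Induction from $A^+$ is exact, so $P(j)\hookrightarrow P(1)$.

If $\Gamma=\La$, then $P(1)$ is the antidominant projective module, which is self-dual. In the other case, label the vertices by $W$, so that $[\De(x):S(y)]=P_{x,y}(1)$. The indecomposable tilting modules satisfy $(T(x):\De(y))=P_{w_0y,w_0x}(1)$, see \cite{So2}. On $\Gamma$ all non-zero $P_{x,y}$ equal $1$. The Kazhdan--Lusztig inversion formula and the M\"obius function of the Bruhat order \cite{BB} then give $(T(i):\De(j))=1$ for all $j\in\Gamma$. So $T(i)$ and $P(1)$ have the same dimension.

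Every $\nabla(j)$ has top $S(1)$, so the top of $T(i)$ is a direct sum of copies of $S(1)=\nabla(1)$. Their number is $(T(i):\De(1))=1$. Hence $P(1)\cong T(i)$, which is self-dual.
\end{proof}

This proves (1)$\Leftrightarrow$(2) in Theorem C. The rest is combinatorics, and here $\preccurlyeq$ denotes the Bruhat order. For $y\in W^J$ let $y^+$ be the longest element of $yW_J$. The multiplicities in the dominant Verma module are the numbers $P_{e,y^+}(1)$, and this module contains all Verma modules of the block. So by Theorem~\ref{factor}, $A$ has an exact Borel subalgebra if and only if
\begin{equation}\label{smooth}
P_{e,y^+}=1\qquad\text{for all }y\in W^J .
\end{equation}

By the Carrell--Peterson criterion \cite{Ca}, $P_{e,w}=1$ if and only if the rank generating function of $[e,w]$ is palindromic. For $w=y^+$ this function is the product of the palindromic Poincar\'e polynomial of $W_J$ and
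\[
p_y(q)=\sum_{x\in W^J,\ x\preccurlyeq y}q^{\ell(x)} .
\]
Thus \eqref{smooth} holds if and only if all $p_y$ are palindromic.

\begin{proof}[Proof of Theorem C]
It remains to show that \eqref{smooth} is equivalent to (3). Kazhdan--Lusztig polynomials are multiplicative over direct factors, so we may assume that $W$ is irreducible, with set of simple reflections $\Sigma$.

In rank at most two all non-zero Kazhdan--Lusztig polynomials equal $1$. If $J=\Sigma$, or if the type is $(A_n,A_{n-1})$ or $(B_n,B_{n-1})$, then $W^J$ is a chain. So (3) implies \eqref{smooth}.

Conversely, assume \eqref{smooth}, let $W$ have rank $n\ge3$, and let $s\in\Sigma\setminus J$. Put $J'=\Sigma\setminus\{s\}$. The longest element of a coset of $W_{J'}$ is also longest in its coset of $W_J$, so \eqref{smooth} holds for $J'$. The poset $W^{J'}$ has exactly one element of length one. As the $p_y$ are palindromic, every $y\ne e$ covers exactly one element. Since $W^{J'}$ has a greatest element, it is a chain.

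For each path $s=s_1,s_2,\dots,s_k$ without repetitions in the Coxeter graph, the element $s_k\cdots s_1$ has a unique reduced word, and so it lies in $W^{J'}$. A chain has at most one element of each length. Hence the Coxeter graph is itself a path $s_1,\dots,s_n$ starting at $s$. If the edge between $s_k$ and $s_{k+1}$ were multiple for some $k\le n-2$, then
\[
s_ks_{k+1}s_k\cdots s_1\qquad\text{and}\qquad s_{k+2}s_{k+1}s_k\cdots s_1
\]
would be two elements of $W^{J'}$ of length $k+2$. Therefore either $W$ has type $A_n$ and $s$ is an end vertex, or $W$ has type $B_n$ and $s$ is the end vertex away from the double edge.

This holds for every $s\notin J$. The only case left to exclude is type $A_n$ with $J=\Sigma\setminus\{s_1,s_n\}$. Here $W^J$ has two elements of length one. The element $y=s_2s_1s_3s_4\cdots s_n\in W^J$ covers the three elements of $W^J$ obtained by deleting $s_1$, $s_2$ or $s_3$. So $p_y$ is not palindromic.
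\end{proof}

\begin{corollary}
Let $W$ be the Weyl group of $\ger g$, and let $W_J$ be that of the Levi factor of $\ger p$. The basic algebra of the principal block of $\OO^{\ger p}$ has an exact Borel subalgebra if and only if $(W,W_J)$ satisfies condition (3) of Theorem C.
\end{corollary}

\begin{proof}
This algebra is Koszul dual to the basic algebra of an integral block of $\OO$ with stabiliser $W_J$, see \cite[Theorem 1.1.3]{BGS}. Apply Theorem B(6) and Theorem C.
\end{proof}

For example, the extended Khovanov arc algebra $K_m^n$ describes the maximal parabolic with Levi factor $\ger{gl}_m\oplus\ger{gl}_n$, see \cite{BS}. So it has an exact Borel subalgebra if and only if $\min(m,n)\le1$.

Theorem C shows that, outside a short list, an exact Borel subalgebra requires some simple modules of dimension greater than one. For regular blocks we can say which modules must be affected.

\begin{proposition}
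Let $\lambda$ be regular and antidominant. Let $A'$ be any algebra Morita equivalent to the block of $L(\lambda)$, and let $B$ be an exact Borel subalgebra of $A'$. If the $A'$-module corresponding to $L(y\cdot\lambda)$ remains simple over $B$, then $P_{e,y}=1$.
\end{proposition}

\begin{proof}
Let $S(m)$ be this module, let $S=\bigoplus_iS(i)$, and let $E=\Ext^*(S,S)$. By Koszul self-duality, $E$ is again the basic algebra of a regular block of $\OO$, and the modules $\Ext^*(\De(i),S)$ are its Verma modules \cite{BGS,ADL}.

A class $\eta\in\Ext^p(\De(1),\De(m))$ induces an $E$-linear map
\[
\Ext^*(\De(m),S)\longrightarrow\Ext^*(\De(1),S).
\]
This map sends the generator to the image of $\eta$ in $\Ext^p(\De(1),S(m))$. By Lemma~\ref{onto}, every class in $\Ext^*(\De(1),S(m))$ is a sum of such images. Homomorphism spaces between Verma modules have dimension at most one, so
\[
P_{e,y}(1)=\dim\Ext^*(\De(1),S(m))\le1 .\qedhere
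\]
\end{proof}

For $\ger{sl}_n$, the condition $P_{e,y}=1$ holds exactly when $y$ avoids the patterns $3412$ and $4231$, see \cite{LS,Ca}. So, whichever algebra and exact Borel subalgebra are chosen for the principal block, the proportion of simple modules that remain simple on restriction tends to zero as $n$ grows.

\begin{small}
\begin{thebibliography}{BLPPW}

\bibitem[ADL]{ADL} I. \'Agoston, V. Dlab, E. Luk\'acs, \emph{Quasi-hereditary extension algebras}, Algebr. Represent. Theory 6 (2003), 97--117.

\bibitem[Ba]{Ba} E. Backelin, \emph{Koszul duality for parabolic and singular category $\OO$}, Represent. Theory 3 (1999), 139--152.

\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.

\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, \emph{Structure of representations generated by vectors of highest weight}, Funct. Anal. Appl. 5 (1971), 1--8.

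\bibitem[BB]{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem[BLPPW]{BLPPW} T. Braden, A. Licata, C. Phan, N. Proudfoot, B. Webster, \emph{Localization algebras and deformations of Koszul algebras}, Selecta Math. 17 (2011), 533--572.

\bibitem[BS]{BS} J. Brundan, C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra III: category $\OO$}, Represent. Theory 15 (2011), 170--243.

\bibitem[Ca]{Ca} J. B. Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. 56, Part 1 (1994), 53--61.

\bibitem[CPS]{CPS} E. Cline, B. Parshall, L. Scott, \emph{Finite dimensional algebras and highest weight categories}, J. Reine Angew. Math. 391 (1988), 85--99.

\bibitem[DR]{DR} V. Dlab, C. M. Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser. 168 (1992), 200--224.

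\bibitem[GH]{GH} E. Gorsky, M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. 26 (2022), 587--678.

\bibitem[Hu]{Hu} J. E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\OO$}, Grad. Stud. Math. 94, Amer. Math. Soc., 2008.

\bibitem[K1]{K1} S. K\"onig, \emph{Exact Borel subalgebras of quasi-hereditary algebras, I}, with an appendix by L. Scott, Math. Z. 220 (1995), 399--426.

\bibitem[K2]{K2} S. K\"onig, \emph{Cartan decompositions and BGG-resolutions}, Manuscripta Math. 86 (1995), 103--111.

\bibitem[K3]{K3} S. K\"onig, \emph{Strong exact Borel subalgebras of quasi-hereditary algebras and abstract Kazhdan--Lusztig theory}, Adv. Math. 147 (1999), 110--137.

\bibitem[KKO]{KKO} S. K\"onig, J. K\"ulshammer, S. Ovsienko, \emph{Quasi-hereditary algebras, exact Borel subalgebras, $A_\infty$-categories and boxes}, Adv. Math. 262 (2014), 546--592.

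\bibitem[Ku]{Ku} J. K\"ulshammer, \emph{In the bocs seat: Quasi-hereditary algebras and representation type}, arXiv:1601.03899.

\bibitem[LS]{LS} V. Lakshmibai, B. Sandhya, \emph{Criterion for smoothness of Schubert varieties in $Sl(n)/B$}, Proc. Indian Acad. Sci. Math. Sci. 100 (1990), 45--52.

\bibitem[M1]{M1} V. Mazorchuk, \emph{Some homological properties of the category $\OO$}, Pacific J. Math. 232 (2007), 313--341.

\bibitem[M2]{M2} V. Mazorchuk, \emph{Applications of the category of linear complexes of tilting modules associated with the category $\OO$}, Algebr. Represent. Theory 12 (2009), 489--512.

\bibitem[Pu]{Pu} D. Pu\v{c}inskait\.{e}, \emph{1-quasi-hereditary algebras}, arXiv preprint, April 2011.

\bibitem[So1]{So1} W. Soergel, \emph{Kategorie $\OO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990), 421--445.

\bibitem[So2]{So2} W. Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory 2 (1998), 432--448.

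\end{thebibliography}
\end{small}

\end{document}
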